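\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A Short Proof of the $\lambda$-Duality]{A Short Proof of the $\lambda$-Duality\\ via a Monotone Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\lambda$-duality of Wong and Zhang replaces the pairing $u \cdot v$ of convex duality by $\frac{1}{\lambda}\log(1 + \lambda u \cdot v)$. Its main theorem provides a biconjugation formula, a Fenchel identity, and a pair of mutually inverse smooth gradient maps. In this paper, we give a short and self-contained proof of the whole theorem under its original hypotheses. After multiplication by a positive factor, the first order condition of the conjugate has a Jacobian which is a positive definite matrix plus a skew-symmetric one. This one computation gives both the global optimality of critical points and the invertibility of the $\lambda$-gradient. The proof covers both signs of $\lambda$ at once, and uses only elementary calculus and the inverse function theorem.
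\end{abstract}

\keywords{$\lambda$-duality, convex duality, logarithmic cost, monotone vector field, exponential concavity, information geometry.}

\maketitle

\section{Introduction}
\subsection{Background}
Convex duality supplies information geometry with its primal and dual coordinate systems. Let $F$ be a smooth function with positive definite Hessian on an open convex set. Its {\it convex conjugate} is $F^*(v) = \sup_u \{u \cdot v - F(u)\}$, and the first order condition of this supremum is
\begin{equation} \label{eqn:classical}
\nabla F(u) - v = 0.
\end{equation}
The left hand side is a strictly monotone vector field in $u$, with Jacobian $\nabla^2 F$. Consequently, a solution of \eqref{eqn:classical} is the only maximizer and depends smoothly on $v$.

In \cite{WZ22}, Wong and Zhang replaced $u \cdot v$ by $\frac{1}{\lambda} \log(1 + \lambda u \cdot v)$, where $\lambda \neq 0$. They used the resulting {\it $\lambda$-duality} to relate the $q$-exponential family, $q = 1 - \lambda$, to the R\'{e}nyi entropy and divergence. The main theorem of the duality \cite[Theorem 2.2]{WZ22}, restated below as Theorem \ref{thm:main}, extends the smooth Legendre theory to functions $f$ for which $F = \frac{1}{\lambda}(e^{\lambda f} - 1)$ has positive definite Hessian and $1 - \lambda \nabla f(u) \cdot u > 0$. It also underlies the conformal mirror descent of \cite{KWR22}.

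The proof in \cite{WZ22} refers to Wong \cite[Section 3.3]{W18}, where exponentially concave functions ($\lambda < 0$) and exponentially convex functions ($\lambda > 0$) are treated separately. The appendix of \cite{WZ22} carries out the method for the first of the five assertions. There, $\frac{1}{\lambda} e^{\lambda f}$ is represented as an envelope of tangent hyperplanes, each hyperplane is normalized, logarithms are taken according to the sign of $\lambda$, and the envelope is indexed by the dual variable. The last step calls on the diffeomorphism property of the $\lambda$-gradient, which is a separate result \cite[Proposition 1 and Theorem 11]{W18}.

Several other works are closely related. For exponentially concave functions on the simplex, the duality goes back to Pal and Wong \cite[Theorem 3.2]{PW18}. Its connection with the ordinary Legendre transformation is developed in \cite{ZW22}. For the particular potential of a $\lambda$-exponential family, Guilmeau, Chouzenoux and Elvira \cite{GCE23} derive the Fenchel identity from the non-negativity of the R\'{e}nyi divergence. A parallel differential theory for the polarity transform is due to Artstein-Avidan and Rubinstein \cite{AR13}.

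\subsection{Outline}
Our observation is that the classical argument survives the deformation, provided that the first order condition is written in the form
\begin{equation} \label{eqn:deformed}
(1 + \lambda u \cdot v) \nabla F(u) - (1 + \lambda F(u)) v = 0.
\end{equation}
The Jacobian in $u$ of the left hand side is
\[
(1 + \lambda u \cdot v) \nabla^2 F + \lambda \left( \nabla F \, v^{\top} - v \, (\nabla F)^{\top} \right).
\]
The second term is skew-symmetric. So the field is strictly monotone on the region $1 + \lambda u \cdot v > 0$, whatever the sign of $\lambda$. This takes the place of the envelope construction, the separate proof of the diffeomorphism property, and the division into cases. No result of convex analysis is used, and the Jacobian of the $\lambda$-gradient is never computed.

The ingredients are classical. Up to the factor $\lambda$, the field in \eqref{eqn:deformed} is the numerator in the quotient rule for $(1 + \lambda F(u))/(1 + \lambda u \cdot v)$. It is well known in fractional programming that critical points of such ratios are global extrema; see for example \cite{CM09}. In one variable, our computation is the Wronskian rule $(\ell E' - \ell' E)' = \ell E''$ for affine $\ell$. The passage from a maximizer to the biconjugate and to the gradient of the conjugate is standard in optimal transport \cite{V08}. Our contribution is the reduction of the theorem to the monotonicity of \eqref{eqn:deformed}.

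Section \ref{sec:review} states the theorem. Section \ref{sec:proof} contains the complete proof, followed by an example. Section \ref{sec:conclusion} compares the argument with its classical counterpart.

\section{Review of $\lambda$-duality} \label{sec:review}
Throughout, $\lambda \neq 0$ is fixed. Gradients are column vectors and $D$ denotes the Jacobian matrix. As in \cite{WZ22}, we set $\log t = -\infty$ for $t \leq 0$, which makes $\log : \mathbb{R} \to [-\infty, \infty)$ continuous.

\begin{definition}[$c_{\lambda}$-conjugate \cite{WZ22}]
The logarithmic cost is
\[
c_{\lambda}(u, v) = -\frac{1}{\lambda} \log (1 + \lambda u \cdot v) \in [-\infty, \infty], \quad u, v \in \mathbb{R}^d.
\]
The $c_{\lambda}$-conjugate of a real-valued function $f$ on a set $\Omega \subset \mathbb{R}^d$ is
\begin{equation} \label{eqn:conjugate}
f^{c_{\lambda}}(v) = \sup_{u \in \Omega} \left\{ -c_{\lambda}(u, v) - f(u) \right\}, \quad v \in \mathbb{R}^d.
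\end{equation}
We say that $f$ is $c_{\lambda}$-convex on $\Omega$ if it agrees there with the $c_{\lambda}$-conjugate of a function defined on some subset of $\mathbb{R}^d$.
\end{definition}

The definition in \cite{WZ22} also allows conjugation of functions with infinite values. We will not need this.

\begin{theorem}[$\lambda$-duality \cite{W18, WZ22}] \label{thm:main}
Let $f$ be a smooth real-valued function on a non-empty open convex set $\Omega \subset \mathbb{R}^d$, and put $F = \frac{1}{\lambda}(e^{\lambda f} - 1)$. Suppose that, for every $u \in \Omega$, the matrix $\nabla^2 F(u)$ is positive definite and $1 - \lambda \nabla f(u) \cdot u > 0$. Define the $\lambda$-gradient and its range by
\[
\nabla^{c_{\lambda}} f(u) = \frac{\nabla f(u)}{1 - \lambda \nabla f(u) \cdot u}, \qquad \Omega' = \nabla^{c_{\lambda}} f(\Omega),
\]
and let $g$ be the restriction of $f^{c_{\lambda}}$ to $\Omega'$. Then:
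\begin{enumerate}
\item[(i)] $f$ is $c_{\lambda}$-convex on $\Omega$.
\item[(ii)] $\Omega'$ is open and $\nabla^{c_{\lambda}} f : \Omega \to \Omega'$ is a diffeomorphism.
\item[(iii)] $g^{c_{\lambda}} = f$ on $\Omega$.
\item[(iv)] $g$ is smooth. If $u \in \Omega$ and $v = \nabla^{c_{\lambda}} f(u)$, then $1 + \lambda u \cdot v > 0$ and
\begin{equation} \label{eqn:Fenchel}
f(u) + g(v) = \frac{1}{\lambda} \log (1 + \lambda u \cdot v).
\end{equation}
\item[(v)] $1 - \lambda \nabla g(v) \cdot v > 0$ on $\Omega'$, and the inverse of $\nabla^{c_{\lambda}} f$ is the map
\[
\nabla^{c_{\lambda}} g(v) = \frac{\nabla g(v)}{1 - \lambda \nabla g(v) \cdot v}.
\]
\end{enumerate}
\end{theorem}

\section{$\lambda$-duality from a monotone vector field} \label{sec:proof}
We work under the hypotheses of Theorem \ref{thm:main} and write $T = \nabla^{c_{\lambda}} f$.

\subsection{The first order condition}
For any $u, v, p \in \mathbb{R}^d$ we have
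\begin{equation} \label{eqn:algebra}
1 - \lambda p \cdot u > 0, \ \ v = \frac{p}{1 - \lambda p \cdot u}
\quad \Longleftrightarrow \quad
1 + \lambda u \cdot v > 0, \ \ p = \frac{v}{1 + \lambda u \cdot v},
\end{equation}
because either side implies $(1 - \lambda p \cdot u)(1 + \lambda u \cdot v) = 1$.

Given $v \in \mathbb{R}^d$, let $h_v(u) = f(u) + c_{\lambda}(u, v)$, so that $f^{c_{\lambda}}(v) = -\inf_{\Omega} h_v$. The function $h_v : \Omega \to [-\infty, \infty]$ is continuous. It is smooth on the open convex set
\[
\Omega_v = \{u \in \Omega : 1 + \lambda u \cdot v > 0\},
\]
where $\nabla h_v(u) = \nabla f(u) - v/(1 + \lambda u \cdot v)$, and it takes a single infinite value on $\Omega \setminus \Omega_v$. Define
\[
G(u, v) = (1 + \lambda u \cdot v) \nabla F(u) - (1 + \lambda F(u)) v.
\]
Since $1 + \lambda F = e^{\lambda f}$ and $\nabla F = e^{\lambda f} \nabla f$, this is a positive multiple of $\nabla h_v$:
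\begin{equation} \label{eqn:multiple}
G(u, v) = (1 + \lambda u \cdot v) \, e^{\lambda f(u)} \, \nabla h_v(u), \quad u \in \Omega_v.
\end{equation}
Taking $p = \nabla f(u)$ in \eqref{eqn:algebra}, we see that
\begin{equation} \label{eqn:critical}
v = T(u) \quad \Longrightarrow \quad u \in \Omega_v, \quad \nabla h_v(u) = 0, \quad G(u, v) = 0.
\end{equation}

\begin{lemma}[Monotonicity] \label{lem:monotone}
If $u \in \Omega_v$ and $\xi \in \mathbb{R}^d \setminus \{0\}$, then $\xi \cdot D_u G(u, v) \xi > 0$.
\end{lemma}
\begin{proof}
By the product rule,
\[
D_u G(u, v) \xi = (1 + \lambda u \cdot v) \nabla^2 F(u) \xi + \lambda (\xi \cdot v) \nabla F(u) - \lambda (\xi \cdot \nabla F(u)) v.
\]
Take the dot product with $\xi$. The first term is positive and the other two cancel.
\end{proof}

\subsection{Proof of the duality}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that
\begin{equation} \label{eqn:minimizer}
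\text{if } v = T(u), \text{ then } u \text{ is the unique minimizer of } h_v \text{ on } \Omega.
\end{equation}
Let $u + \xi \in \Omega$ with $\xi \neq 0$, and put $u_t = u + t\xi$ for $0 \leq t \leq 1$. By \eqref{eqn:critical}, the segment starts in $\Omega_v$ and $\xi \cdot G(u_0, v) = 0$. As long as $u_t \in \Omega_v$, the function $t \mapsto \xi \cdot G(u_t, v)$ has positive derivative by Lemma \ref{lem:monotone}, so it is positive for $t > 0$. By \eqref{eqn:multiple}, $h_v(u_t)$ is strictly increasing on this range of $t$. If the segment leaves the convex set $\Omega_v$, say at time $\tau \in (0, 1]$, then it does not return, and $h_v(u_1) = h_v(u_{\tau}) = \lim_{t \uparrow \tau} h_v(u_t)$. Whether it leaves or not, $h_v(u_1) > h_v(u)$. This proves \eqref{eqn:minimizer}.

\smallskip
(ii) By \eqref{eqn:minimizer}, $T(u)$ determines $u$, so $T$ is injective. Differentiating the identity $G(u, T(u)) = 0$ gives $D_u G = -(D_v G)(DT)$. The left hand side is invertible by Lemma \ref{lem:monotone}, and hence so is $DT$. By the inverse function theorem, $T$ has an open range $\Omega'$ and a smooth inverse $S$.

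\smallskip
(iv) The inequality $1 + \lambda u \cdot v > 0$ is part of \eqref{eqn:critical}. By \eqref{eqn:minimizer},
\begin{equation} \label{eqn:g}
g(v) = -f(S(v)) - c_{\lambda}(S(v), v), \quad v \in \Omega'.
\end{equation}
This is \eqref{eqn:Fenchel}, and it shows that $g$ is finite and smooth.

\smallskip
(i) and (iii) Let $u \in \Omega$. By \eqref{eqn:conjugate}, $f(u) \geq -c_{\lambda}(u, v) - g(v)$ for every $v \in \Omega'$. By (iv), equality holds at $v = T(u)$. Since $c_{\lambda}$ is symmetric, this says that $f(u) = g^{c_{\lambda}}(u)$.

\smallskip
(v) Let $v \in \Omega'$ and $u = S(v)$. Differentiating \eqref{eqn:g} and using \eqref{eqn:critical}, we get
\[
\nabla g(v) = -DS(v)^{\top} \nabla h_v(u) + \frac{u}{1 + \lambda u \cdot v} = \frac{u}{1 + \lambda u \cdot v}.
\]
Now read \eqref{eqn:algebra} from right to left, with $u$ and $v$ interchanged and $p = \nabla g(v)$. It gives $1 - \lambda \nabla g(v) \cdot v > 0$ and $u = \nabla^{c_{\lambda}} g(v)$.
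\end{proof}

\begin{remark}[Finite smoothness]
The proof applies unchanged when $f$ is only $C^k$ with $k \geq 2$. Then $T$ is a $C^{k-1}$ diffeomorphism, and the last display shows that $g$ is $C^k$.
\end{remark}

\subsection{An example}
The following example explains why the proof uses the factor in \eqref{eqn:multiple}, and why it allows the segment to leave $\Omega_v$.

\begin{example}[$q$-Gaussian potential] \label{eg:Gaussian}
Let $\lambda > -2$, $\Omega = (0, \infty)$ and $f(u) = -\frac{1}{2} \log u$. Up to a constant, this is the potential of the $q$-Gaussian family considered in \cite{WZ22}. We have
\[
F''(u) = \frac{2 + \lambda}{4} u^{-2 - \lambda/2}, \qquad 1 - \lambda f'(u) u = \frac{2 + \lambda}{2}, \qquad T(u) = \frac{-1}{(2 + \lambda) u}.
\]
So Theorem \ref{thm:main} applies and $\Omega' = (-\infty, 0)$. For $\lambda = -1$ and $v = T(1) = -1$,
\[
h_v(u) = \log (1 + u) - \frac{1}{2} \log u, \qquad G(u, v) = \frac{1}{2} \left( \sqrt{u} - \frac{1}{\sqrt{u}} \right).
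\]
The derivative $h_v'$ decreases for $u > 1 + \sqrt{2}$, whereas $G(\cdot, v)$ increases on all of $\Omega$.
\end{example}

\begin{remark}[Infinite values of the cost]
If $\lambda < 0$, then $h_v = -\infty$ on $\Omega \setminus \Omega_v$, and so \eqref{eqn:minimizer} forces $\Omega_v = \Omega$ for each $v \in \Omega'$. That is, $1 + \lambda u \cdot v > 0$ on all of $\Omega \times \Omega'$. This stronger positivity is mentioned in the text preceding \cite[Theorem 2.2]{WZ22}, although it is not part of the theorem. For $\lambda > 0$ it fails in Example \ref{eg:Gaussian}, where $\Omega \times \Omega' = (0, \infty) \times (-\infty, 0)$.
\end{remark}

\section{Conclusion} \label{sec:conclusion}
We derived all five assertions of the $\lambda$-duality theorem from the monotonicity of one vector field. Table \ref{tab:analogy} sets the argument beside the classical one. The deformation multiplies the quadratic form of the Jacobian by $1 + \lambda u \cdot v$, which is positive exactly where the cost is finite. This is why one proof serves both signs of $\lambda$.

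\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|} \hline
 & {\bf Convex duality} & {\bf $\lambda$-duality} \\ \hline
objective & $F(u) - u \cdot v$ & $\frac{1}{\lambda} \log (1 + \lambda F(u)) - \frac{1}{\lambda} \log (1 + \lambda u \cdot v)$ \\ \hline
vector field & $\nabla F - v$ & $(1 + \lambda u \cdot v) \nabla F - (1 + \lambda F) v$ \\ \hline
quadratic form & $\xi \cdot \nabla^2 F \, \xi$ & $(1 + \lambda u \cdot v) \, \xi \cdot \nabla^2 F \, \xi$ \\ \hline
monotone on & $\Omega$ & $\Omega_v$ \\ \hline
\end{tabular}
\medskip
\caption{The classical argument and its deformation.}
\label{tab:analogy}
\end{table}

\end{document}
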